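\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}

\def\CO{{\mathcal{O}}}
\def\ten{\otimes} \def\tenA{\otimes_A} \def\tenB{\otimes_B}
\def\tenO{\otimes_{\mathcal{O}}}
\def\End{\mathrm{End}} \def\Endbar{\underline{\mathrm{End}}}
\def\Hom{\mathrm{Hom}} \def\Hombar{\underline{\mathrm{Hom}}}
\def\hatExt{\widehat{\mathrm{Ext}}} \def\hatHH{\widehat{H\!H}}
\def\Id{\mathrm{Id}} \def\op{\mathrm{op}}
\def\tr{\mathrm{tr}} \def\trace{\mathrm{trace}}

\title[A short proof that Tate duality commutes with transfer]
{A short proof that Tate duality commutes with transfer
over complete discrete valuation rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

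\begin{document}

\begin{abstract}
We give a short proof of Linckelmann's theorems that Tate duality for symmetric
algebras over a complete discrete valuation ring commutes with transfer, both for
lattices and in Tate-Hochschild cohomology. Both follow from one trace identity,
which we check on endomorphisms factoring through the regular module.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CO$ be a complete discrete valuation ring whose field of fractions $K$ has
characteristic zero. For an $\CO$-module $U$ write $KU=K\tenO U$ and
$U^\vee=\Hom_\CO(U,\CO)$. A {\em lattice} is a module or bimodule which is free of
finite rank over $\CO$. An $\CO$-algebra $A$, free of finite rank, is
{\em symmetric} if it has a {\em symmetrising form}, that is, a form $s\in A^\vee$
such that $(a,a')\mapsto s(aa')$ is symmetric and identifies $A$ with $A^\vee$.
If $KA$ is semisimple, then for $A$-lattices $U$, $V$ the form $s$ determines the
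Tate duality pairing
$$\langle-,-\rangle_A : \hatExt^n_A(U,V)\times\hatExt^{-n}_A(V,U)\to K/\CO$$
of Eisele, Geline, Kessar and Linckelmann \cite{EGKL}. For the lattice $A$ over
$A^e=A\tenO A^\op$, this is a pairing on the Tate-Hochschild cohomology
$\hatHH^*(A)=\hatExt^*_{A^e}(A,A)$.

\medskip
Linckelmann showed that these pairings are compatible with the transfer maps
induced by bimodules. We give a new proof of his two theorems. The pairings and
transfer maps, whose definitions are recalled in Sections \ref{prelim} and
\ref{transfer}, are taken with respect to arbitrary fixed symmetrising forms.

\begin{Theorem}[{\cite[Theorem 1.1]{Li}}] \label{Thm1}
Let $A$, $B$ be symmetric $\CO$-algebras with $KA$, $KB$ semisimple, and let $M$ be
an $A$-$B$-bimodule which is finitely generated projective on each side.
For all $A$-lattices $U$, $V$, all integers $n$, and all
$\alpha\in\hatExt^n_A(U,V)$, $\beta\in\hatExt^{-n}_B(M^\vee\tenA V,M^\vee\tenA U)$,
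$$\langle\alpha,\tr_M(\beta)\rangle_A=\langle\Id_{M^\vee}\ten\alpha,\beta\rangle_B,
\qquad
\langle\tr_M(\beta),\alpha\rangle_A=\langle\beta,\Id_{M^\vee}\ten\alpha\rangle_B.$$
\end{Theorem}

(In the arXiv version of \cite{Li}, the source and target of $\beta$ are printed in
the other order. The order above is the one for which the pairings are defined.)

\begin{Theorem}[{\cite[Theorem 1.2]{Li}}] \label{Thm2}
Let $A$, $B$, $M$ be as in Theorem \ref{Thm1}. For all integers $n$ and all
$\zeta\in\hatHH^n(A)$, $\tau\in\hatHH^{-n}(B)$,
$$\langle\zeta,\tr_M(\tau)\rangle_{A^e}=\langle\tr_{M^\vee}(\zeta),\tau\rangle_{B^e},
\qquad
\langle\tr_M(\tau),\zeta\rangle_{A^e}=\langle\tau,\tr_{M^\vee}(\zeta)\rangle_{B^e}.$$
\end{Theorem}

The proof in \cite[\S\S 5--8]{Li} passes to a splitting field and reduces to a simple
bimodule over two matrix algebras. It then computes the four adjunction maps in that
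case, follows their behaviour under a change of symmetrising forms, and makes a
separate calculation for each theorem.

The proof below needs none of these steps. Tate duality is defined by a trace
function $T_A$, whose value on an endomorphism of the form $v\mapsto\lambda(v)u$,
with $\lambda$ a homomorphism to the regular module, is just $s(\lambda(u))$. Over $K$
such endomorphisms span all endomorphisms. Their transfers have the same form, and a
one-line calculation gives $T_A\circ\tr_M=T_B$. Theorem \ref{Thm1} follows, for
bimodules as well as modules. Theorem \ref{Thm2} is then Theorem \ref{Thm1} applied
once on the left and once on the right.

\begin{Remark}
The ingredients have the following antecedents. Lemma \ref{rankone} identifies $T_A$
with the composite of $s$ and the trace of Hattori \cite{Hattori} and Stallings
\cite{Stallings}. That composite is the standard extension of a symmetric form to
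projective modules; see \cite[\S 2]{BBG}. Proposition \ref{key} is an analogue of the
partial trace property of modified traces studied in \cite{BBG}, and its special case
$B=\CO$, $M=A$ is \cite[Proposition 2.1]{EGKL}. Reduction to the regular module is
used in \cite{BBG} and in Linckelmann's proof of the corresponding theorems over a
field \cite[\S 4]{LiHHtt}, which also passes through a bimodule version. The use of a
left and a right partial trace in Section \ref{proof2} follows the pattern of
C\u{a}ld\u{a}raru and Willerton's treatment of the Mukai pairing \cite{CW}. We do not
assume any of these results.
\end{Remark}

\section{Preliminaries} \label{prelim}

This section and the next recall definitions and their formal properties.
Let $A$ be a symmetric $\CO$-algebra with symmetrising form $s$ and with $KA$
semisimple.

An $A$-lattice $U$ has a complete resolution $P_U$, that is, an exact complex of
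finitely generated projective modules with $U=\ker(P_U^0\to P_U^1)$. Put
$\Sigma^n(U)=\ker(P_U^n\to P_U^{n+1})$, and write $\Hombar$ for homomorphisms modulo
those which factor through a projective module. The elements of
$\hatExt^n_A(U,V)=\Hombar_A(U,\Sigma^n(V))$ correspond to the homotopy classes of
families of maps $P_U^i\to P_V^{i+n}$ commuting with the differentials; see
\cite{Buch}. Composing families gives the Yoneda product
$\Sigma^n(\gamma)\circ\alpha$ of a class $\gamma$ with a class $\alpha$ of degree $n$,
which we denote simply by $\gamma\circ\alpha$. Module homomorphisms define classes
of degree zero.

An exact functor $F$ between categories of lattices which preserves projectives sends
$P_U$ to a complete resolution of $F(U)$. It therefore acts termwise on $\hatExt^*$,
compatibly with products and with composition of functors. If $\theta:F\to G$ is a
natural transformation of such functors, then
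\begin{equation} \label{natural}
\theta_V\circ F(\alpha)=G(\alpha)\circ\theta_U
\qquad\text{for }\alpha\in\hatExt^*_A(U,V),
\end{equation}
because this holds termwise on complete resolutions.

\medskip
Let $X$ be an $\CO$-basis of $A$ and $\{x^\vee\}_{x\in X}$ the dual basis with respect
to $s$, so that $a=\sum_{x}s(xa)x^\vee$ for all $a\in KA$. The element
$z_A=\sum_{x}xx^\vee$ is central, independent of $X$, and invertible in $KA$; see
\cite[\S 3]{Broue} or \cite[\S 1]{EGKL}. For an endomorphism $f$ of a
finite-dimensional $KA$-module, let
$$T_A(f)=\trace(z_A^{-1}f)\in K,$$
where $\trace$ is the $K$-linear trace. We apply $T_A$ to endomorphisms of lattices by
extending scalars. This induces a map $\Endbar_A(U)\to K/\CO$
(by \cite[Theorem 1.3]{EGKL}, or by Remark \ref{welldefined} below), and the Tate
duality pairing is defined by
\begin{equation} \label{pairing}
\langle\alpha,\gamma\rangle_A=T_A(\gamma\circ\alpha)\in K/\CO .
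\end{equation}

Let $C$ be another symmetric $\CO$-algebra with $KC$ semisimple. We regard
$A$-$C$-bimodules as modules over $A\ten C^\op=A\tenO C^\op$, equipped with the tensor
product of the two symmetrising forms. Tensoring dual bases gives
$z_{A\ten C^\op}=z_A\ten z_C$. Hence, for an endomorphism $f$ of an
$A$-$C$-bimodule lattice $U$,
\begin{equation} \label{bimoduletrace}
T_{A\ten C^\op}(f)=\trace\bigl(u\mapsto z_A^{-1}f(u)z_C^{-1}\bigr)=T_A(f\circ\rho_U),
\end{equation}
where $\rho_U$ is right multiplication by $z_C^{-1}$ on $KU$.

\section{Adjunction and transfer for symmetric algebras} \label{transfer}

From now on $A$, $B$, $M$ are as in Theorem \ref{Thm1}, the symmetrising forms of $A$
and $B$ are $s$ and $t$, and $N=M^\vee$. The maps defined here are those of
\cite[\S\S 3--4]{Li}; see also \cite[\S 6]{Broue} and \cite{Lintransfer}.

Composition with $s$ and with $t$ gives $B$-$A$-bimodule isomorphisms
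$\Hom_A(M,A)\cong N\cong\Hom_{B^\op}(M,B)$. Thus $N$ is finitely generated projective
on each side, and evaluation gives bimodule homomorphisms
\begin{align*}
\eta_M &: M\tenB N\to A, \qquad m\ten\mu\mapsto[m,\mu]_A,\\
\eta_N &: N\tenA M\to B, \qquad \mu\ten m\mapsto[\mu,m]_B,
\end{align*}
which are characterised by
\begin{equation} \label{st}
s([m,\mu]_A)=\mu(m)=t([\mu,m]_B).
\end{equation}
They induce isomorphisms $N\tenA M\cong\End_A(M)$ and $M\tenB N\cong\End_{B^\op}(M)$.
The bimodule homomorphisms
$$\epsilon_M:B\to N\tenA M,\qquad \epsilon_N:A\to M\tenB N$$
send $1$ to the elements corresponding to $\Id_M$. So if
$\epsilon_N(1)=\sum_j m_j\ten\mu_j$, then $\sum_j m_j[\mu_j,m]_B=m$ for all $m\in M$.
Applying $t([\mu,-]_B)$ to this equation gives
\begin{equation} \label{dualbasis}
\sum_j\,[\mu,m_j]_B\,\mu_j=\mu\qquad\text{for all }\mu\in N.
\end{equation}

Let $C$ be as in Section \ref{prelim}, and let $U$, $V$ be $A$-$C$-bimodules; the case
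$C=\CO$ is that of $A$-modules. The transfer of a $B$-$C$-bimodule homomorphism
$\beta:N\tenA U\to N\tenA V$ is
\begin{equation} \label{trdef}
\tr_M(\beta)=(\eta_M\ten\Id_V)\circ(\Id_M\ten\beta)\circ(\epsilon_N\ten\Id_U)
: U\to V.
\end{equation}
Tensoring with $M$ or $N$, on either side, is exact and preserves lattices and
projective bimodules. So for lattices $U$, $V$ the same formula defines the transfer
of a class $\beta\in\hatExt^*_{B\ten C^\op}(N\tenA U,N\tenA V)$. Since the outer factors
in \eqref{trdef} are natural in $U$ and $V$, we have
\begin{equation} \label{reciprocity}
\begin{aligned}
\tr_M(\beta)\circ\alpha&=\tr_M(\beta\circ(\Id_N\ten\alpha)),\\
\alpha\circ\tr_M(\beta)&=\tr_M((\Id_N\ten\alpha)\circ\beta)
\end{aligned}
\end{equation}
whenever the left side is defined. This holds for homomorphisms and, by
\eqref{natural}, for classes of any degree.

Finally, the transfers of $\tau\in\hatHH^*(B)$ and $\zeta\in\hatHH^*(A)$ are
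\begin{equation} \label{trHH}
\begin{aligned}
\tr_M(\tau)&=\eta_M\circ(\Id_M\ten\tau\ten\Id_N)\circ\epsilon_N\in\hatHH^*(A),\\
\tr_N(\zeta)&=\eta_N\circ(\Id_N\ten\zeta\ten\Id_M)\circ\epsilon_M\in\hatHH^*(B).
\end{aligned}
\end{equation}

\section{Transfer and traces}

In this section $U$ is a finite-dimensional $KA$-module. We extend $s$, $t$ and the
two brackets $K$-linearly.

\begin{Lemma} \label{rankone}
Let $\lambda\in\Hom_{KA}(U,KA)$ and $u\in U$. The endomorphism
$f:v\mapsto\lambda(v)u$ of $U$ satisfies $T_A(f)=s(\lambda(u))$.
\end{Lemma}

\begin{proof}
Expanding $\lambda(v)$ in the dual basis gives
$z_A^{-1}f(v)=\sum_x s(x\lambda(v))\,x^\vee z_A^{-1}u$. A map $v\mapsto\varphi(v)w$,
with $\varphi$ a $K$-linear form, has trace $\varphi(w)$. Hence
\[
T_A(f)=\sum_x s\bigl(x\lambda(x^\vee z_A^{-1}u)\bigr)
=\sum_x s\bigl(xx^\vee z_A^{-1}\lambda(u)\bigr)=s(\lambda(u)).\qedhere
\]
\end{proof}

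\begin{Proposition} \label{key}
For every $\beta\in\End_{KB}(N\tenA U)$ we have $T_A(\tr_M(\beta))=T_B(\beta)$.
\end{Proposition}

\begin{proof}
As $KB$ is semisimple, $N\tenA U$ is a finitely generated projective $KB$-module, so
$\beta$ is a sum of endomorphisms which factor through $KB$. By additivity we may
assume that $\beta(w)=h(w)\mu\ten u$ for some $h\in\Hom_{KB}(N\tenA U,KB)$, $\mu\in N$
and $u\in U$. Then \eqref{trdef} reads
$$\tr_M(\beta)(v)=\lambda(v)u,\qquad\text{where}\quad
\lambda(v)=\sum_j\,[m_jh(\mu_j\ten v),\mu]_A.$$
The map $\lambda$ is $KA$-linear, being the composite of $\epsilon_N\ten\Id_U$,
$\Id_M\ten h$ and $[-,\mu]_A$. By \eqref{st}, the $KB$-linearity of $h$, and
\eqref{dualbasis},
$$s(\lambda(u))=\sum_j t\bigl([\mu,m_j]_B\,h(\mu_j\ten u)\bigr)=t(h(\mu\ten u)).$$
By Lemma \ref{rankone}, for $A$ and for $B$, the left side is $T_A(\tr_M(\beta))$ and
the right side is $T_B(\beta)$.
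\end{proof}

\begin{Remark} \label{welldefined}
An endomorphism of an $A$-lattice which factors through a projective module is a sum
of maps $v\mapsto\lambda(v)u$ with $\lambda(u)\in A$. By Lemma \ref{rankone}, $T_A$
sends it into $\CO$. This shows that \eqref{pairing} is well defined, which is all we
need to know about Tate duality.
\end{Remark}

\section{Proof of Theorem \ref{Thm1}}

Theorem \ref{Thm1} is the case $C=\CO$ of the following statement.

\begin{Theorem} \label{Thm3}
Let $C$ be a symmetric $\CO$-algebra with $KC$ semisimple, and let $U$, $V$ be
$A$-$C$-bimodule lattices. For $\alpha\in\hatExt^n_{A\ten C^\op}(U,V)$ and
$\beta\in\hatExt^{-n}_{B\ten C^\op}(N\tenA V,N\tenA U)$ we have
\begin{align*}
\langle\alpha,\tr_M(\beta)\rangle_{A\ten C^\op}
&=\langle\Id_N\ten\alpha,\beta\rangle_{B\ten C^\op},\\
\langle\tr_M(\beta),\alpha\rangle_{A\ten C^\op}
&=\langle\beta,\Id_N\ten\alpha\rangle_{B\ten C^\op}.
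\end{align*}
\end{Theorem}

\begin{proof}
Let $f$ be a bimodule endomorphism of $N\tenA U$. Since
$\Id_N\ten\rho_U=\rho_{N\tenA U}$, equations \eqref{bimoduletrace},
\eqref{reciprocity} and Proposition \ref{key} give
$$T_{A\ten C^\op}(\tr_M(f))=T_A(\tr_M(f\circ\rho_{N\tenA U}))
=T_B(f\circ\rho_{N\tenA U})=T_{B\ten C^\op}(f).$$
Choose $f$ to represent the degree zero class $\beta\circ(\Id_N\ten\alpha)$. By
\eqref{reciprocity}, $\tr_M(f)$ represents $\tr_M(\beta)\circ\alpha$, so reducing
modulo $\CO$ gives the first equality. For the second, replace $U$ by $V$ and choose
$f$ to represent $(\Id_N\ten\alpha)\circ\beta$, so that $\tr_M(f)$ represents
$\alpha\circ\tr_M(\beta)$.
\end{proof}

\section{Proof of Theorem \ref{Thm2}} \label{proof2}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Identifying $N\tenA A=N=B\tenB N$, we have classes
$$\zeta'=\Id_N\ten\zeta,\qquad \tau'=\tau\ten\Id_N$$
in $\hatExt^*_{B\ten A^\op}(N,N)$, of degrees $n$ and $-n$. Take $C=A$ and $U=V=A$.
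By \eqref{trHH}, the transfer \eqref{trdef} of $\tau'$ is $\tr_M(\tau)$. So
Theorem \ref{Thm3}, with $\alpha=\zeta$ and $\beta=\tau'$, gives
$$\langle\zeta,\tr_M(\tau)\rangle_{A^e}=\langle\zeta',\tau'\rangle_{B\ten A^\op},
\qquad
\langle\tr_M(\tau),\zeta\rangle_{A^e}=\langle\tau',\zeta'\rangle_{B\ten A^\op}.$$

Now exchange left and right: regard $M$ as a $B^\op$-$A^\op$-bimodule, and take
$C=B^\op$ and $U=V=B$. This reverses all tensor products. By \eqref{st} it interchanges
$\eta_M$ with $\eta_N$, and hence $\epsilon_M$ with $\epsilon_N$. It leaves the pairings
unchanged, as the middle term of \eqref{bimoduletrace} shows. The functor $N\tenA-$
becomes $-\tenB N$, which sends $\tau$ to $\tau'$, and the transfer \eqref{trdef} of
$\zeta'$ is
$$\eta_N\circ(\zeta'\ten\Id_M)\circ\epsilon_M=\tr_N(\zeta).$$
So Theorem \ref{Thm3}, with $\alpha=\tau$ and $\beta=\zeta'$, gives
$$\langle\tr_N(\zeta),\tau\rangle_{B^e}=\langle\zeta',\tau'\rangle_{B\ten A^\op},
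\qquad
\langle\tau,\tr_N(\zeta)\rangle_{B^e}=\langle\tau',\zeta'\rangle_{B\ten A^\op}.$$
The right sides are the same as before, which proves both equalities.
\end{proof}

\end{document}
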